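\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
\begin{large}
{\bf Unrestricted Hartree-Fock energy of composite fermions\\
and the cost of statistics transmutations}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{center}
Abstract
\end{center}
The Chern-Simons energy of composite fermions with $2p$ flux quanta is minimized over all Slater determinants. For $p=1$ the minimum equals the exact energy per particle at every Jain fraction. For $p\ge2$ the transmutation has a positive cost per particle, but filled effective Landau levels do not give the minimum. For large $p$ the energy per particle is asymptotic to $\frac12E_F\sqrt{\nu^{-2}+3\lambda p^2}$, where $\lambda=0.7813\ldots$ is a Dirichlet $L$-value. At the Jain fractions this is linear in $p$ instead of quadratic, and a triangular crystal reaches it.

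\vspace{1cm}
\noindent{\bf 1. Introduction}

In the composite-fermion theory of the fractional quantum Hall effect every electron carries $2p$ flux quanta of a Chern-Simons field \cite{Jain,Lopez}. When these fluxes are smeared out, electrons at the filling $\nu=\frac{n}{2pn+1}$ become fermions occupying $n$ Landau levels of a reduced field. Flux attachment is unitary, so the exact energy per particle keeps its lowest-Landau-level value $\frac12E_F/\nu$, where $E_F=2\pi\hbar^2\rho/m$. The transformation does not preserve Slater determinants, however, and the Hartree-Fock (HF) energy depends on $p$. Its excess over the exact energy is the cost of the transmutation.

Using methods from anyon theory \cite{Hanna}, Sitko \cite{Sitko} obtained the energy per particle of the $n$ filled levels,
\begin{equation}\label{mf}
\varepsilon_{mf}=\frac12E_F\Big(1+3p^2+\frac{2p}{n}-\frac{p^2}{n}\Big),
\end{equation}
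and concluded that the cost is always positive. This state is self-consistent, but (\ref{mf}) is only an upper bound on the HF minimum. Sitko and Jacak \cite{SJ} added the RPA correlation energy, which nearly cancels the cost for $p=1$ and overshoots for $p=2$.

A rigorous mean-field limit is known in the regime of weak, smeared fluxes \cite{GR}. At finite flux, the Hartree functional without exchange has been studied semiclassically and numerically \cite{LLR}. Crystals have been considered for electrons and composite fermions with Coulomb forces \cite{MZ,NMF}, and for nearly bosonic anyons \cite{Kom}. We know of no earlier lower bound on the HF energy of composite fermions beyond the Landau-level value.

Our purpose is to treat the HF problem with no restriction on the orbitals. We find the minimum exactly for $p=1$, prove that the cost is positive for all larger $p$, and determine the leading asymptotics as $p\to\infty$.

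\vspace{0.5cm}
\noindent{\bf 2. Hartree-Fock ground-state energy}

We use units $\hbar=2m=e/c=\rho=1$, so that $E_F=4\pi$ and the external field is $B=2\pi/\nu\ge0$. For $r=(x,y)$ put $r^\perp=(-y,x)$, $z=x-iy$ and $a(r)=r^\perp/|r|^2$, and write $r_{jk}=r_j-r_k$. The Hamiltonian of Ref.~\cite{Sitko} is
\begin{equation}
H=\sum_{j=1}^NV_j^2,\qquad V_j=v_j-2p\sum_{k\ne j}a(r_{jk}),\qquad v=-i\nabla+\frac B2r^\perp ,
\end{equation}
with $p$ a positive integer.

Let ${\cal E}(N,L)$ be the infimum of $E=\sum_j\|V_j\Psi\|^2$ over normalized Slater determinants whose orbitals lie in $H^1_0$ of a square of side $L$. By magnetic translations the position of the square is irrelevant. We write $\varepsilon$ for either the lower or the upper limit of ${\cal E}(N,\sqrt N)/N$ as $N\to\infty$; all statements hold for both.

The triangular lattice of unit density has spacing $d$ with $d^2=2/\sqrt3$, and its Epstein sum is
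\begin{equation}
\zeta=\sum_{R\ne0}|R|^{-4}=\frac{3\pi^2}{4}\lambda=5.783\ldots,\qquad
\lambda=L(2,\chi_{-3})=1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\ldots
\end{equation}
Define
\begin{equation}
W=\sqrt{B^2+16\zeta p^2}=\frac12E_F\sqrt{\nu^{-2}+3\lambda p^2}.
\end{equation}
We shall prove three statements.

\begin{itemize}
\item[(A)] If $p=1$ and $\nu<\pi/4$, then $\varepsilon=B$. This covers all fractions $\frac{n}{2n+1}$.
\item[(B)] For $p\ge2$ and $B_0>0$ there is $c>0$ such that $\varepsilon\ge B+c$ for all $B\le B_0$. At every fraction $\frac{n}{2pn+1}$ one also has $\varepsilon<\varepsilon_{mf}$.
\item[(C)] Always $\varepsilon\le W+71$. Moreover $\varepsilon/W\to1$ as $p\to\infty$, uniformly in $B\ge0$.
\end{itemize}
The sharp constant in the lower bound of (C) uses one recent theorem, stated in step (f) of Section 4.

\medskip
\noindent{\it The electron gauge.} Let $\Gamma=\prod_{j<k}(z_{jk}/\bar z_{jk})^p$, so that $V_j=\Gamma^{-1}v_j\Gamma$. An antisymmetric function is odd in $r_{jk}$ and thus has zero angular mean. Hence $\|\,|r_{jk}|^{-1}\Psi\|\le C\|\nabla\Psi\|$ (cf.\ \cite{Hardy}), and $\Gamma^{\pm1}$ preserves the antisymmetric functions in $H^1_0$. For $\Phi=\Gamma\Psi$ one has
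\begin{equation}\label{bog}
E=\sum_j\|v_j\Phi\|^2=NB+\sum_j\|D_j\Phi\|^2,\qquad
D=v_x-iv_y=-i\Big(2\partial_{\bar z}+\frac B2z\Big).
\end{equation}
In particular $\varepsilon\ge B$.

We call $\Phi$ a {\it dressed determinant} if $\Psi$ is a multiple of a Slater determinant. This class is preserved by multiplication with $\prod_j\chi(r_j)$. It is also preserved when some coordinates are frozen, for almost all of their values. Indeed, the frozen $\Psi$ is zero or a multiple of the determinant of those combinations of orbitals which vanish at the frozen points. The factors of $\Gamma$ linking mobile to frozen particles form a one-body phase, which we absorb into the orbitals. Freezing is adapted from the local exclusion method for anyons \cite{LS1,LS2}.

\medskip
\noindent{\it Two flux quanta.} For $p=1$ and any one-body function $\phi$,
\begin{equation}\label{vdm}
\Gamma\prod_{j<k}\bar z_{jk}\prod_j\phi(r_j)=\prod_{j<k}z_{jk}\prod_j\phi(r_j).
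\end{equation}
This is the familiar reverse-flux description of a filled Landau level. Both products are Vandermonde determinants.

Take $\phi=\chi e^{-B|z|^2/4}$ and fix $\theta$ with $\nu/\pi<\theta<1/4$. Let $\chi$ be radial, equal to 1 for $|r|^2\le\theta L^2$ and to 0 for $|r|\ge L/2$, with $|\nabla\chi|\le C/L$. Let $\psi_k\propto z^ke^{-B|z|^2/4}$, $0\le k<N$, be normalized. The orbitals $\chi\psi_k$ of the right side of (\ref{vdm}) are orthogonal, so
\[
E=NB+\sum_k\frac{\|\psi_k\nabla\chi\|^2}{\|\chi\psi_k\|^2}.
\]
Since $\int|r|^2|\psi_k|^2=2(k+1)/B\le\nu L^2/\pi$, Markov's inequality gives $\|\chi\psi_k\|^2\ge1-\nu/(\pi\theta)$. With $L^2=N$ we obtain $E\le NB+O(1)$, which proves (A).

\medskip
\noindent{\it The crystal.} Suppose that each $r_j$ is confined to a disc $U_j$ containing a point $R_j$, the discs being disjoint. On $U_j$ the field $\frac B2R_j^\perp-2p\sum_{k\ne j}a(r-R_k)$ is a gradient. A one-body gauge transformation therefore replaces $V_j$ by
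\begin{equation}\label{gauge}
-i\nabla_j+\frac B2(r_j-R_j)^\perp-2p\sum_{k\ne j}\big[a(r_j-r_k)-a(r_j-R_k)\big].
\end{equation}
Let the $R_j$ be sites of the triangular lattice, with concentric discs of radius $r_0=d/3$. In the gauge (\ref{gauge}) take real normalized orbitals $\varphi(r-R_j)$ with
\[
\varphi(u)^2\propto(1-|u|^2/r_0^2)^{K-2},\qquad K>3.
\]
Their supports are disjoint, so the determinant has the energy of the product state. Beta integrals give
\[
\|\nabla\varphi\|^2=\frac1{r_0^2}\Big(K+\frac2{K-3}\Big),\qquad
\langle|u|^2\rangle=\frac{r_0^2}K,\qquad
\langle|u|^4\rangle=\frac{2r_0^4}{K(K+1)}.
\]

By Newton's theorem each bracket in (\ref{gauge}) has zero mean over $r_k$, so all cross terms vanish. Put $R=R_j-R_k$, $u=r_j-R_j$ and $u'=r_k-R_k$, regarded as complex numbers. Expanding and averaging over angles, the mean square of a bracket is
\[
\Big\langle\Big|\frac1{R+u-u'}-\frac1{R+u}\Big|^2\Big\rangle
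=\sum_{m\ge1,\,l\ge0}\binom{m+l}{l}^2\frac{\langle|u'|^{2m}|u|^{2l}\rangle}{|R|^{2(m+l+1)}}.
\]
Now $|u|,|u'|\le r_0\le|R|/3$, and
\[
\sum_{k\ge2}\Big[\binom{2k}k-1\Big]9^{1-k}=9\Big(\frac3{\sqrt5}-\frac98\Big)-1<1.
\]
The mean square is thus at most
\[
|R|^{-4}\Big\langle|u'|^2\Big(1+\frac{|u|^2+|u'|^2}{r_0^2}\Big)\Big\rangle\le|R|^{-4}\,\frac{r_0^2}K\Big(1+\frac3K\Big).
\]
To fit $N$ discs into the square we shrink the construction by a factor which tends to 1 as $N\to\infty$. Hence
\begin{equation}\label{up}
\varepsilon\le\frac1{r_0^2}\Big(K+\frac2{K-3}\Big)+\frac{r_0^2}K\Big[\frac{B^2}4+4\zeta p^2\Big(1+\frac3K\Big)\Big],\qquad r_0^2=\frac2{9\sqrt3}.
\end{equation}

For $K=4+r_0^2W/2$ the first term is at most $W/2+6/r_0^2$ and the second is at most $W/2+3/r_0^2$. Since $9/r_0^2<71$, this is the upper bound in (C).

At the Jain fractions $B\le2\pi(2p+1)$, and $K=5$ gives $\varepsilon\le48+2p+2p^2$. For $p\ge2$ this is smaller than $2\pi(1+2p+2p^2)$, which is at most $\varepsilon_{mf}$. This proves the second assertion of (B).

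\vspace{0.5cm}
\noindent{\bf 3. Cost of the transmutation for $p\ge2$}

Let $S$ be a square of side 2. Consider $\Phi\in H^1(S^2)$, with no boundary condition, such that the kernel $\Psi=(\bar z_{12}/z_{12})^p\Phi$ has rank at most two. Put $E_0=8B_0$. We claim that for some $c_0\in(0,E_0]$ and all $B\le B_0$,
\begin{equation}\label{pair}
\sum_{j=1}^2\|D_j\Phi\|^2+\frac{c_0}{E_0}\sum_{j=1}^2\|v_j\Phi\|^2\ge c_0\|\Phi\|^2 .
\end{equation}

Otherwise there is a sequence of normalized functions with $\sum\|v_j\Phi\|^2\le E_0$ and $\sum\|D_j\Phi\|^2\to0$. By Rellich's theorem a subsequence converges in $L^2$, and we may assume that the fields $B$ converge too. The limit is annihilated by $D_1$ and $D_2$. It therefore equals $g(z_1,z_2)e^{-B(|z_1|^2+|z_2|^2)/4}$, with $g$ holomorphic and not identically zero. The rank condition survives the limit.

Choose disjoint discs $U,U'\subset S$ with $g\ne0$ on $U\times U'$, and distinct points $w_1,w_2,w_3\in U'$. The three functions $\Psi(\cdot,w_i)$ are linearly dependent on $U$. Thus, for constants $\beta_i$ not all zero,
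\[
\sum_{i=1}^3\beta_i\,g_i(z)(\bar z-\bar w_i)^p=0,\qquad g_i(z)=\frac{g(z,w_i)}{(z-w_i)^p}.
\]
The $g_i$ are holomorphic and $p(p-1)\ne0$. Applying $\partial_{\bar z}$ once and twice gives the same relation with the exponents $p-1$ and $p-2$. These three relations form a nonsingular Vandermonde system in the numbers $(\bar z-\bar w_i)^{-1}$. All $\beta_i$ must vanish, a contradiction. This proves (\ref{pair}).

Now let $\Phi$ be a normalized dressed determinant of $N$ particles, extended by zero, and tile the plane with translates of $S$. For large $N$ at most $N/2$ tiles meet the sample. For each assignment of particles to tiles we can therefore select at least $N/4$ disjoint pairs, each lying in one tile. Freeze all particles except one pair and apply (\ref{pair}). Integrating, summing over pairs and assignments, and using (\ref{bog}), we find
\[
E-NB+\frac{c_0}{E_0}E\ge\frac{c_0N}4 .
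\]
Since $B/E_0\le1/8$ and $c_0\le E_0$, this gives $E-NB\ge c_0N/16$ and completes the proof of (B).

\vspace{0.5cm}
\noindent{\bf 4. Large-flux limit}

It remains to prove the lower bound in (C). We first show that low energy forces the orbitals to localize, and then solve the resulting classical problem.

For a determinant of $M$ particles, $P$ denotes the projector on its orbitals and $Q=1-P$. Operator norms are Hilbert-Schmidt norms, and for vectors the squared norms of the two components are added.

\medskip
\noindent{\it (a) Choice of orbitals.} Let $T=r$ and $\beta=0$, or $T=v$ and $\beta=B$. There is an orthonormal basis $\phi_l$ of the range of $P$ such that, with $t_l=\langle\phi_l,T\phi_l\rangle$,
\begin{equation}\label{schur}
\sum_l\|(T-t_l)\phi_l\|^2\le(2M-1)\|QTP\|^2+M(M-1)\beta .
\end{equation}
This is a variant of Henrici's bound on the departure from normality \cite{Henrici}.

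To prove it, put $Z=T_x-iT_y$, so that $\|Z^\dagger\phi\|^2=\|Z\phi\|^2+2\beta\|\phi\|^2$. Choose the basis in which $G=PZP$ is upper triangular. The left side of (\ref{schur}) then equals $\|QTP\|^2+\sum_{l<m}|G_{lm}|^2$. If $P_s$ projects on the first $s$ basis vectors,
\[
\sum_{l\le s<m}|G_{lm}|^2=\|G^\dagger P_s\|^2-\|GP_s\|^2\le2\beta s+\|QZP_s\|^2\le2\beta s+2\|QTP\|^2 .
\]
Summing over $s=1,\ldots,M-1$ gives (\ref{schur}).

\medskip
\noindent{\it (b) Two particles.} Let $\Psi$ be a normalized two-particle determinant of energy $E$ in a square of side $\ell$, and put $\sigma=\|QrP\|$. Subtracting the centre of the square from $r$ shows that $\sigma\le\ell$.

The Chern-Simons terms cancel in $V_1+V_2=v_1+v_2$. Projecting $(v_1+v_2)\Psi$ on the states with one particle outside $P$ gives $\|QvP\|^2\le2E$. The trace over $P$ of $[x,v_x]=i$ gives $1\le\|QxP\|\,\|Qv_xP\|$, and likewise for $y$. Hence
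\begin{equation}\label{unc}
2\le\sigma\|QvP\|\le\sigma\sqrt{2E}.
\end{equation}

As $E\ge2B$, (\ref{schur}) provides orbitals and momenta $k_1,k_2$ with $\sum_l\|(v-k_l)\phi_l\|^2\le7E$. Write
\[
\Psi=\frac{\phi_1\otimes\phi_2-\phi_2\otimes\phi_1}{\sqrt2},\qquad
\Psi_+=\frac{\phi_1\otimes\phi_2+\phi_2\otimes\phi_1}{\sqrt2},\qquad
\kappa=\frac{k_1-k_2}2 .
\]
Then $\frac12(v_1-v_2)\Psi$ differs from $\kappa\Psi_+$ by at most $\sqrt{7E/2}$ in norm, while $\|\frac12(V_1-V_2)\Psi\|\le\sqrt{E/2}$. Therefore
\begin{equation}\label{xi}
\xi=2p\,a(r_{12})\Psi-\kappa\Psi_+\qquad\mbox{satisfies}\qquad\|\xi\|\le3\sqrt E .
\end{equation}

Consider the two functions
\[
r_{12}\cdot\xi=-(\kappa\cdot r_{12})\Psi_+,\qquad
r_{12}^\perp\cdot\xi=2p\Psi-(\kappa\cdot r_{12}^\perp)\Psi_+ .
\]
Their squared norms add up to at most $18\ell^2E$. Applying $Q$ in the first variable removes $\Psi$ and $r_2\Psi_+$, and leaves squared norms adding up to $|\kappa|^2\sigma^2/2$. Thus $|\kappa|\sigma\le6\ell\sqrt E$. By (\ref{xi}),
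\[
2p\,\sigma\,\|\,|r_{12}|^{-1}\Psi\|\le\sigma\big(|\kappa|+3\sqrt E\big)\le9\ell\sqrt E .
\]
Using first $|r_{12}|\le\sqrt2\,\ell$ and then (\ref{unc}), we obtain
\begin{equation}\label{two}
\sigma^2\le\frac{41\ell^4E}{p^2},\qquad\langle|r_{12}|^{-1}\rangle\le\frac{4\ell E}p .
\end{equation}

\medskip
\noindent{\it (c) Any number of particles.} For $M\ge2$ freeze $Y=(r_3,\ldots,r_M)$, apply (\ref{two}), and average over $Y$ with its marginal distribution. The two-particle energy averages to $2E/M$. The projector $P_Y\le P$ on the orbitals vanishing at $Y$ averages to $2P/M$. The phase absorbed into the orbitals does not change $\sigma$, and $1-P_Y\ge Q$, so $\sigma^2\ge\|QrP_Y\|^2$. Hence
\begin{equation}\label{many}
\|QrP\|^2\le\frac{41\ell^4E}{p^2},\qquad
\langle|r_{12}|^{-1}\rangle\le\frac{8\ell E}{Mp},\qquad
E\ge\frac{Mp}{12\ell^2}.
\end{equation}
The last inequality follows from the second.

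\medskip
\noindent{\it (d) Subdivision.} Let $L\le m\ell$ and $0<w\le\ell$. Cover the sample with $m^2$ squares of side $\ell$, and enlarge each to side $\ell+w$. Sine and cosine ramps give cutoffs supported in the enlarged squares, with $\sum_\gamma\chi_\gamma^2=1$ on the sample and $\sum_\gamma|\nabla\chi_\gamma|^2\le\pi^2/(2w^2)$.

By the IMS localization formula, $E+5N/w^2$ is at least the sum of the energies of the functions $\Phi\prod_j\chi_{\gamma(j)}(r_j)$, taken over all assignments $\gamma(\cdot)$. Each of these is a dressed determinant in the particles assigned to one square, when the others are frozen. With ${\cal E}(0,\cdot)=0$ it follows that
\begin{equation}\label{ims}
{\cal E}(N,L)\ge\min_{\sum M_\gamma=N}\ \sum_{\gamma=1}^{m^2}{\cal E}(M_\gamma,\ell+w)-\frac{5N}{w^2}.
\end{equation}

As in Ref.~\cite{LS2}, subdivision turns a linear bound into a quadratic one. Apply (\ref{ims}) to $M\ge2$ particles in a square of side $\ell$. Take $m=\lfloor\sqrt{M/2}\rfloor$, with cell side and overlap both equal to $\ell/m$. At least $M/2$ particles are not alone in their cell, so (\ref{many}) gives ${\cal E}(M,\ell)\ge(p/96-5)Mm^2/\ell^2$. Since $m^2\ge M/8$,
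\begin{equation}\label{quad}
{\cal E}(M,\ell)\ge\frac{pM^2}{1536\,\ell^2}\qquad(M\ge2,\ p\ge960).
\end{equation}

\medskip
\noindent{\it (e) The limit in a fixed square.} Fix $M$ and $\ell$, and let $p\to\infty$ with $B/2p\to b<\infty$. We claim that
\begin{equation}\label{lim}
\liminf\frac{{\cal E}(M,\ell)}{2p}\ge\inf\sum_{j=1}^M\sqrt{b^2+4\Sigma_j},\qquad
\Sigma_j=\sum_{k\ne j}|X_j-X_k|^{-4},
\end{equation}
where the infimum runs over distinct points $X_j$ of the closed square. For $M=1$ this follows from (\ref{bog}). For $M\ge2$ it suffices to consider determinants with $E=O(p)$, and we pass freely to subsequences.

By (\ref{many}) and (\ref{schur}) there are orbitals and points $R_l\to X_l$ with
\begin{equation}\label{loc}
\sum_l\|(r-R_l)\phi_l\|^2=O(1/p).
\end{equation}
Thus $|\Psi|^2$ concentrates on the permutations of $(X_1,\ldots,X_M)$. By (\ref{many}), $\langle|r_{12}|^{-1}\rangle$ stays bounded, so the $X_l$ are distinct.

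Let $U_l$ be the disc around $X_l$ whose radius is a quarter of the minimal distance between these points. Restrict $\sqrt{M!}\,\Psi$ to $U=U_1\times\cdots\times U_M$ and pass to the gauge (\ref{gauge}). Rescale unitarily by $r_l=R_l+u_l/\sqrt{2p}$, and call the result $F_p$. It has three properties.

First, by (\ref{loc}), only the term $\prod_l\phi_l(r_l)$ of the determinant survives on $U$. Hence $\|F_p\|\to1$, and $F_p$ differs from a product function by $o(1)$ in norm.

Second, for large $p$ we have $|r-R_l|\le|r-R_k|$ on $U_l$ for all $k$. Applying (\ref{loc}) to each of the $M!$ terms bounds $\int|u|^2|F_p|^2$ uniformly.

Third, by symmetry, $E$ is at least $M!$ times the energy of $\Psi$ in $U$. The operator (\ref{gauge}), divided by $\sqrt{2p}$, has coefficients converging locally uniformly to those of
\[
V_j^\infty=-i\nabla_{u_j}+\frac b2u_j^\perp+\sum_{k\ne j}J_{jk}u_k .
\]
Here $J_{jk}$ is the Jacobian matrix of $a$ at $X_j-X_k$, and $|J_{jk}u|=|u|/|X_j-X_k|^2$.

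The $F_p$ are therefore bounded in $H^1$ on every ball and have bounded second moments. A subsequence converges in $L^2$ to a normalized function, which is a product $F=\prod_lf_l(u_l)$. Weak lower semicontinuity on each ball gives
\[
\liminf\frac E{2p}\ge\sum_j\|V_j^\infty F\|^2 .
\]
Let $\bar u_k$ be the mean of $u_k$ in $|f_k|^2$. The displacements $u_k-\bar u_k$ are independent and centred, so the right side equals
\[
\sum_j\Big[\Big\|\Big(-i\nabla+\frac b2u^\perp+\sum_{k\ne j}J_{jk}\bar u_k\Big)f_j\Big\|^2+\Sigma_j\|(u-\bar u_j)f_j\|^2\Big].
\]
Each bracket is the energy of a harmonic oscillator in the field $b$, whose Fock-Darwin ground-state energy is $\sqrt{b^2+4\Sigma_j}$. This proves (\ref{lim}).

\medskip
\noindent{\it (f) The classical problem.} Because of the square root, (\ref{lim}) is not a pair energy. We extend the linear programming bound of Refs.~\cite{CK,CI} to it by giving the points weights.

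Call a real even Schwartz function $h$ {\it admissible} if $h(r)\le|r|^{-4}$, $\hat h\ge0$ and $\hat h(0)>0$, where $\hat h(k)=\int h(r)e^{-2\pi ik\cdot r}d^2r$. Put
\[
\zeta_h=\frac{\hat h(0)^2}{4h(0)}\ge\hat h(0)-h(0).
\]
The scaling $h\to t^2h(\sqrt t\,r)$ preserves admissibility and $\zeta_h$. We may therefore assume $h(0)=\zeta_h$ and $\hat h(0)=2\zeta_h$.

Fix $\delta>0$ and write $A=(1+\delta)\ell^2$. For large $\ell$, any points in a square of side $\ell$ and any weights $c_j\ge0$ satisfy
\begin{equation}\label{cs}
\sum_{j,k}c_jc_k\,h(X_j-X_k)\ge\frac{\hat h(0)}A\Big(\sum_jc_j\Big)^2 .
\end{equation}
To see this, apply the Cauchy-Schwarz inequality for the positive form with kernel $h$ to $\sum_jc_j\delta_{X_j}$ and the indicator $I$ of the concentric square of side $\ell+\sqrt\ell$. As $\ell\to\infty$, $h*I\to\hat h(0)$ uniformly on the inner square, and $\int I\,(h*I)=(1+o(1))\hat h(0)\ell^2$.

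For $M\ge2$ set
\[
q_j=\Sigma_j^{-1/4},\qquad t_j=\min(\zeta_h^{1/4}q_j,\,2),\qquad c_j=\zeta_h^{-1/4}t_j\le q_j .
\]
Using $q_j^2+q_k^2\ge2c_jc_k$, then $|r|^{-4}\ge h$, and then (\ref{cs}), we get
\[
\sum_j\sqrt{\Sigma_j}=\sum_{j\ne k}\frac{q_j^2+q_k^2}{2|X_j-X_k|^4}\ge\sqrt{\zeta_h}\Big[\frac2A\Big(\sum_jt_j\Big)^2-\sum_jt_j^2\Big].
\]
On the other hand, $1/t\ge2-t$ gives
\[
\sum_j\sqrt{\Sigma_j}=\sum_jq_j^{-2}\ge\sqrt{\zeta_h}\sum_j(2-t_j)^2 .
\]
When the two inequalities are added, the terms $\sum_jt_j^2$ cancel. Minimizing over $\sum_jt_j$ leaves
\begin{equation}\label{class}
\sum_j\sqrt{\Sigma_j}\ge\sqrt{\zeta_h}\,(2M-A).
\end{equation}
For $M\le1$ this holds trivially once $A\ge2$.

We now use the theorem on sharp Gaussian minorants of Ref.~\cite{OAI}:
\begin{quote}
For every $t>0$ there is a real radial Schwartz function $f_t$ on the plane with $f_t(r)\le e^{-\pi t|r|^2}$ and $\hat f_t\ge0$. The first inequality is an equality at the nonzero points of the unit-density triangular lattice, and $\hat f_t$ vanishes at the nonzero points of the dual lattice.
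\end{quote}
Poisson summation gives $\hat f_t(0)-f_t(0)=\sum_{R\ne0}e^{-\pi t|R|^2}$. Since $|r|^{-4}=\pi^2\int_0^\infty te^{-\pi t|r|^2}dt$, every finite partition $0=\tau_0<\tau_1<\cdots$ yields an admissible function
\[
h=\frac{\pi^2}2\sum_i(\tau_i^2-\tau_{i-1}^2)f_{\tau_i}.
\]
As the mesh tends to zero and the last point to infinity, $\hat h(0)-h(0)\to\zeta$ by dominated convergence. Hence $\sup_h\zeta_h\ge\zeta$.

\medskip
\noindent{\it (g) The thermodynamic limit.} Let $p\to\infty$ with $B/2p\to b<\infty$, and choose $\vartheta\in(0,\pi/2]$ with
\[
b\cos\vartheta+2\sqrt{\zeta_h}\sin\vartheta=\sqrt{b^2+4\zeta_h}.
\]
Fix $\delta>0$ and a large $\ell$, and now put $A=(1+\delta)(\ell+1)^2$. For all sufficiently large $p$ and all $M\ge0$,
\begin{equation}\label{aff}
\frac{{\cal E}(M,\ell+1)}{2p}\ge Mb\cos\vartheta+2\sqrt{\zeta_h}\,(2M-A)\sin\vartheta-\delta .
\end{equation}
For $M$ above a threshold independent of $p$, this follows from (\ref{quad}). For the finitely many other $M$ it follows from (\ref{lim}), (\ref{class}) and $\sqrt{b^2+4\Sigma}\ge b\cos\vartheta+2\sqrt\Sigma\sin\vartheta$.

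Insert (\ref{aff}) into (\ref{ims}) with $w=1$ and $m=\lceil\sqrt N/\ell\rceil$. Letting $N\to\infty$ gives
\[
\frac\varepsilon{2p}\ge b\cos\vartheta+2\sqrt{\zeta_h}\Big(2-\frac A{\ell^2}\Big)\sin\vartheta-\frac\delta{\ell^2}-\frac5{2p}.
\]
Taking $p\to\infty$, then $\ell\to\infty$, then $\delta\to0$, we find
\begin{equation}\label{final}
\liminf\frac\varepsilon{2p}\ge\sqrt{b^2+4\zeta_h}.
\end{equation}
The supremum over $h$ gives $\liminf\varepsilon/W\ge1$.

If instead $B/2p\to\infty$, the same conclusion follows from $\varepsilon\ge B$. Every sequence of fields has a subsequence of one of these two kinds, so the convergence is uniform in $B$. This completes the proof of (C).

At the Jain fractions $b=2\pi$. Thus, uniformly in $n$,
\begin{equation}\label{ratio}
\lim_{p\to\infty}\frac\varepsilon B=\sqrt{1+\frac34L(2,\chi_{-3})}=1.259\ldots
\end{equation}
Combining this with (B) for the finitely many remaining $p$, there is an absolute constant $c>0$ such that $\varepsilon\ge(1+c)B$ for all $p\ge2$ and $n\ge1$.

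Ref.~\cite{OAI} is needed only for the sharp constant. The elementary function $h=(e/2)^2e^{-|r|^2}$ is admissible, with $\zeta_h=\pi^2e^2/16$. In (\ref{final}) it already gives $\liminf\varepsilon/B\ge\sqrt{1+e^2/16}=1.209\ldots$

\vspace{0.5cm}
\noindent{\bf 5. Conclusions}

With unrestricted orbitals, the filled effective Landau levels are not the HF ground state at any fraction $\nu=\frac n{2pn+1}$. For two flux quanta the transmutation costs nothing per particle, contrary to what (\ref{mf}) suggests. For four or more flux quanta the conclusion of Ref.~\cite{Sitko} that the cost is positive is correct, and it holds for every Slater determinant.

The size of the cost is, however, very different. According to (\ref{mf}) the ratio of the HF energy to the exact energy diverges with $p$. The true ratio tends to the constant (\ref{ratio}), and a triangular crystal of localized orbitals attains this limit without any Coulomb force.

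Only the mean density is fixed in our variational problem, and the state used for $p=1$ is a droplet of local filling one. We have not obtained a rate in (\ref{ratio}) or an explicit constant in (B), and we have not identified the exact minimizers for finite $p\ge2$.

\end{document}
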